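# Diagonality of graphs is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hepworth and Willerton asked for a graph-theoretic characterization of the graphs whose magnitude homology is diagonal. We prove that no effective characterization exists: diagonality is undecidable, already for graphs of diameter two. The proof realizes every finitely presented graded ring in the magnitude cohomology of such a graph, with an exact formula for all magnitude Betti numbers. We also determine the sets of primes at which diagonality can fail, and construct a graph with torsion of every order and a graph with transcendental Poincaré series. Finally, we prove that it is undecidable whether a finite digraph has trivial path homology.

## 1. Introduction

Graphs are finite, simple and undirected. Digraphs are finite and have no loops or parallel arrows. We regard a graph as a digraph with two opposite arrows for each edge.

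The magnitude chain group $\mathrm{MC}_{n,\ell}(G)$ is free on the tuples $(x_0,\dots,x_n)$ of vertices with $x_{i-1}\ne x_i$ and $\sum\operatorname{dist}(x_{i-1},x_i)=\ell$. The differential is the alternating sum of those deletions of an interior vertex that preserve $\ell$. The homology $\mathrm{MH}_{n,\ell}(G)$ splits into summands $\mathrm{MH}_{n,\ell}(G)_{xy}$ according to the endpoints.

The graph is *diagonal over* $\mathbb K$ if $\mathrm{MH}_{n,\ell}(G;\mathbb K)=0$ for $n\neq\ell$. It is *diagonal* if this holds over $\mathbb Z$, or equivalently over every field.

### Previous results

Hepworth and Willerton [HW] asked whether diagonal graphs can be characterized in graph-theoretic terms. The problem was recently restated in [MNST]. Ivanov and Mukoseev [IM] showed that $G$ is diagonal exactly when its distance algebra is Koszul over every field, and they characterized off-diagonal vanishing in homological degree two.

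Girth gives a necessary condition [AHK]. Pawful graphs are diagonal [Gu]. More generally, Misawa, Nishimura, Saito and Tanaka [MNST] proved that *reducive* graphs, which include all weakly modular graphs, are diagonal. Koizumi [Ko] showed that no fixed number of homological degrees suffices to test diagonality.

Kaneta and Yoshinaga [KY] found torsion in magnitude homology. Sazdanovic and Summers [SS] realized each finitely generated abelian group, in a graph depending on the group. For path homology, Fu and Ivanov [FI] showed that the Euler characteristic can depend on the field. Russold [Ru] showed that deciding nonvanishing in a given degree is NP-hard.

### New results

**Theorem A.** From a Turing machine $T$ one can compute a graph $G_T$ of diameter two with the following properties. If $T$ does not halt on the blank tape, then $G_T$ is diagonal. If $T$ halts, then $G_T$ is not diagonal over any field. Hence diagonality, over $\mathbb Z$ or over any fixed field, is $\Pi^0_1$-complete, and in particular undecidable.

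So diagonal graphs cannot even be characterized by the existence of a finite checkable certificate. Every such sufficient condition, reducivity included, misses some diagonal graph of diameter two. No computable function of the number of vertices bounds the first length in which off-diagonal homology appears. Diameter two is optimal, since complete graphs are diagonal.

**Theorem B.**

1. Let $\Pi$ be a set of primes. There is a graph that is diagonal over $\mathbb Q$ and fails to be diagonal over $\mathbb F_p$ exactly for $p\in\Pi$ if and only if $\Pi$ is recursively enumerable.
2. There is a single graph whose integral magnitude homology has every finite abelian group as a direct summand.
3. There is a graph for which $\sum_n\operatorname{rank}\mathrm{MH}_{n,n}(G)\,t^n$ is transcendental over $\mathbb Q(t)$.

All these graphs can be taken of diameter two.

**Theorem C.** Let $\mathbb K$ be $\mathbb Z$ or a field. Deciding whether the reduced path homology $\widetilde{\mathrm{PH}}_*(X;\mathbb K)$ of a finite digraph $X$ vanishes is $\Pi^0_1$-complete.

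Theorems A and B come from a universality theorem, which we now state.

A *presentation* $\mathcal P$ consists of a finite quiver with vertex set $O$, whose arrows (*generators*) have positive integer lengths, and a finite nonempty family of relations. Each relation is a nonzero integer combination of paths with a common source, target and positive length. Let $A(\mathcal P)$ be the path ring over $\mathbb Z$ modulo the relations.

The *Shafarevich complex* $\mathrm{Sh}(\mathcal P)$ is the path ring with one extra arrow $\rho_r$ for each relation $r$, having the same endpoints and length as $r$. Generators have degree $0$, each $\rho_r$ has degree $1$, and $d$ is the derivation with $d\rho_r=r$. Thus $H_0(\mathrm{Sh}(\mathcal P))=A(\mathcal P)$.

Fix a field $k$. For a complex $K$ graded by source, target and length, define the *Poincaré matrix* and the *defect* by
$$P_K(s,t)_{uv}=\sum_{i,\ell}\dim H_i(K\otimes k)_{uv,\ell}\,s^it^\ell,\qquad \Delta_K=P_K(s,t)^{-1}-P_K(-1,t)^{-1}.$$
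Write $\Delta_{\mathcal P}=\Delta_{\mathrm{Sh}(\mathcal P)}$. It vanishes exactly when $\mathrm{Sh}(\mathcal P)\otimes k$ has no homology in positive degrees. For a one-vertex quiver this says that the relations are strongly free in the sense of Anick [An1]. For a connected graph put
$$P_G(s,t)_{xy}=\sum_{n,\ell}\dim \mathrm{MH}_{n,\ell}(G;k)_{xy}\,s^{\ell-n}t^\ell,\qquad Z_G(q)_{xy}=q^{\operatorname{dist}(x,y)}.$$
Matrices indexed by a subset of the vertices are always extended by zero.

**Theorem D.** From a presentation $\mathcal P$ one can compute an integer $L$ and a graph $G$ of diameter two, whose vertex set contains $O$, such that:

1. The ring $A(\mathcal P)$, with lengths multiplied by $L$, is a (non-unital) subring and an additive direct summand of $\bigoplus_n\mathrm{MH}^{n,n}(G;\mathbb Z)$.
2. Over every field,
$$P_G(s,t)^{-1}=Z_G(-t)+(1+t)\bigl(\Delta_{\mathcal P}+\Delta_{\mathcal P}^{\mathsf T}\bigr)(s,t^L).$$

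Anick [An2] used Diophantine equations to prove undecidability results for finitely presented algebras in characteristic zero. The difficulty here is that a graph allows no choice of relations. Every pair of vertices at distance two imposes exactly one relation, the sum of all two-step walks between them. Section 3 encodes arbitrary relations by relations of this shape. Section 4 neutralizes the unwanted pairs. Section 5 simulates Turing machines in all characteristics at once.

## 2. Preliminaries

All complexes in Sections 2–6 are free abelian and of finite rank in each length. A *complex over* a finite set $V$ is graded by source and target in $V$, and its length-zero part is $\bigoplus_{v\in V}\mathbb Ze_v$, in degree $0$. We write $\bar K$ for the part of positive length.

Quasi-isomorphisms of such complexes remain quasi-isomorphisms over every field. We will filter complexes by assigning *weights* to letters and adding them along words. A filtered map that is a quasi-isomorphism on associated graded complexes is a quasi-isomorphism, because the filtration is finite in each length.

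### 2.1. Adjoining free symbols

Let $K$ be a complex over $U\subseteq V$. Let $Y$ be a set of degree-zero symbols with endpoints in $V$ and positive lengths, finitely many of each length.

Consider nonempty composable strings whose entries are symbols of $Y$ or complexes $\bar K_{uu'}$. Require that all junction vertices lie in $U$ and that no two $\bar K$ entries are adjacent. Let $K[Y]$ be the direct sum of the corresponding tensor products and of $\bigoplus_{v\in V}\mathbb Ze_v$. It contains $K$ as a direct summand.

**Lemma 1.** $\Delta_{K[Y]}=\Delta_K$.

*Proof.* Split the length generating matrix of $Y$ into blocks $Y_{ij}$ according to $V=U\sqcup(V\setminus U)$. Put $R=\sum_m P_K(Y_{11}P_K)^m=(P_K^{-1}-Y_{11})^{-1}$. The Künneth formula gives
$$P_{K[Y]}=\begin{pmatrix}I&0\\Y_{21}&I\end{pmatrix}\begin{pmatrix}R&0\\0&I+Y_{22}\end{pmatrix}\begin{pmatrix}I&Y_{12}\\0&I\end{pmatrix}.$$
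Its inverse is $P_K^{-1}\oplus0$ plus a matrix independent of $s$. ∎

A *$U$-excursion* is a nonempty word in a path ring with no interior vertex in $U$. Every nonempty word factors uniquely into $U$-excursions with junctions in $U$.

### 2.2. Leading terms

Suppose that all generators of a presentation have length one and all relations have length two. Give weights to the generators and the $\rho_r$ so that each relation $r$ is of one of two kinds.

- *Active:* $r$ has a unique heaviest path, its *lead*. The lead has coefficient $1$ and the same weight as $\rho_r$. Different active relations have different leads.
- *Passive:* $\rho_r$ is heavier than every path in $r$.

The associated graded differential sends an active $\rho_r$ to its lead and all other letters to zero.

Call a word *plain* if it contains no active $\rho_r$. Replacing each active $\rho_r$ by its lead splits the associated graded complex into summands indexed by plain words. Cut a plain word between any two consecutive letters that do not form a lead, and call the pieces *runs*. The summand of a plain word is the tensor product of the summands of its runs. The following is immediate.

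**Lemma 2.** A run of one letter contributes a copy of $\mathbb Z$. A run $ab$ contributes the acyclic complex $\mathbb Z\rho_{ab}\to\mathbb Z\,ab$. A run $abc$ contributes a complex with homology $\mathbb Z$, generated by $a\rho_{bc}-\rho_{ab}c$. ∎

### 2.3. Marked digraphs

A *marked digraph* $(Q,W)$ is a digraph with a set $W$ of ordered pairs at distance exactly two. Let $D(Q,W)$ be the Shafarevich complex with a length-one generator $[u,v]$ for each arrow and a degree-one letter $[x,y]$ for each $(x,y)\in W$, where
$$d[x,y]=\sum_{x\to v\to y}[x,v][v,y].$$
We abbreviate $[x_0,x_1]\cdots[x_{n-1},x_n]$ to $[x_0,\dots,x_n]$. For a graph $G$ of diameter two, let $D(G)$ be this complex with *all* pairs at distance two marked.

**Lemma 3.** For any coefficient ring, $H_i(D(G))_{xy,\ell}\cong \mathrm{MH}^{\ell-i,\ell}(G)_{xy}$, multiplicatively for $i=0$. Moreover $P_G=P_{D(G)}$ and $P_G(-1,t)^{-1}=Z_G(-t)$.

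*Proof.* The words of $D(G)$ are the magnitude tuples, and the degree $\ell-n$ counts steps of length two. Both $d$ and the magnitude coboundary subdivide one such step in all possible ways.

Suppose this is step $j$, and that it is preceded by $i'$ steps of length two and by total length $\ell'=j-1+i'$. The two signs are $(-1)^{i'}$ and $(-1)^j$, which differ by $(-1)^{\ell'+1}$. Multiplying each word by the product of these factors over its steps of length two identifies the complexes. This is the identity in degree zero, where both products are concatenation.

Finally, $P_G(-1,t)$ is an Euler characteristic, so it equals $\sum_n(I-Z_G(-t))^n=Z_G(-t)^{-1}$. ∎

## 3. From presentations to marked digraphs

**Proposition 4.** From $\mathcal P$ one can compute an integer $L\ge5$ and a marked digraph $(Q,W)$ on a vertex set $V\supseteq O$ with the following properties, where $D^+=D(Q,W)$.

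1. There is a *level* function $V\to\mathbb Z/L$ that vanishes on $O$ and increases by $1$ along every arrow.
2. $\bigoplus_{u,v\in O}H_0(D^+)_{uv}\cong A(\mathcal P)$ as rings, with lengths multiplied by $L$.
3. $\Delta_{D^+}(s,t)=\Delta_{\mathcal P}(s,t^L)$.

*Proof.* **Step 1: normalizing the presentation.** Two moves preserve $A(\mathcal P)$ and the quasi-isomorphism type of $\mathrm{Sh}(\mathcal P)$.

The first adds a generator $z$ and a homogeneous relation $z+f$, where $f$ involves only the old generators. After a change of variable, this adjoins letters $z',\rho$ with $d\rho=z'$. The words containing one of these letters span an acyclic summand.

The second adds to a relation $r$ an element $\sum a\,r'b$ of the ideal of the other relations, with the same endpoints and length as $r$. This corresponds to the substitution $\rho_r\mapsto\rho_r+\sum a\rho_{r'}b$.

Write each original relation as a sum of words with signs $\pm1$, allowing repetitions. Using relations $z+x$ once or twice, we can introduce fresh generators equal to $-x$ or to $x$. Replace every occurrence of a letter in an original relation by its own fresh copy, absorbing the signs. Then, for each such relation $r$, introduce a fresh generator $z$ with the relation $z$, and replace $r$ by $r+z$. We may therefore assume:

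> Every relation is a sum of words with coefficient $1$. No letter occurs twice in it, and one of its words is a single letter.

Choose such a letter $z_r$ in each relation $r$.

**Step 2: the digraph.** If there are $N$ relations, put $L=N+4$ and choose distinct integers $a_r\in[2,L-2]$. Subdivide each generator $x$ into a directed path of $L\ell(x)$ arrows. Call the resulting vertices and arrows *old*. Each word $w$ becomes a walk $w(0),w(1),\dots$.

Fix a relation $r$, and put $a=a_r$ and $b=L\ell(r)-a\ge2$. For each word $w$ of $r$ take a *sheet*. This is the grid with vertices
$$(i,j)_w,\qquad 0\le i\le a,\quad 0\le j\le b,\quad (i,j)\neq(0,b),$$
with *east* arrows increasing $i$ and *north* arrows increasing $j$. Glue the sheets as follows.

- Identify the bottom and right sides with the walk $w$. Thus $(i,0)_w=w(i)$ and $(a,j)_w=w(a+j)$.
- Identify the left sides of all the sheets of $r$ with each other. Do the same for their top sides.

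Doing this for every relation gives $Q$. The vertices and arrows that are not old are *new*. Vertices with $0<i<a$ and $0<j<b$ are *private*: each occurs at one position of one sheet.

A new east arrow has a new source, and a new north arrow has a new target. So there are no parallel arrows. Give $(i,j)_w$ level $i+j$, and give old vertices their position along the generator, modulo $L$. This proves (1).

In every sheet, mark all pairs $x=(i,j)$, $y=(i+1,j+1)$. We determine the two-step walks from $x$ to $y$.

- Suppose $x$ or $y$ is private. A private vertex has exactly two in-neighbours and two out-neighbours. So the pair belongs to a unique square, and the walks are the two ways round it.
- Suppose $(i,j)=(a-1,0)$. Then $x=w(a-1)$ and $y=w(a+1)$ lie inside the first letter of $w$. The only old middle vertex is $w(a)$. A new middle vertex has an old in-neighbour and an old out-neighbour, so it equals $(a_{r'}-1,1)_{w'}$ for some sheet. Then $w'$ has the same first letter as $w$, and $a_{r'}=a$. Hence $r'=r$ and $w'=w$. Again the walks are the two ways round a unique square.
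- Otherwise $(i,j)=(0,b-1)$. This *critical pair* is common to all sheets of $r$. Its middle vertices are the $(1,b-1)_w$, one for each word $w$ of $r$.

Denote the degree-one letter of the critical pair by $\gamma_r$.

**Step 3: removing the squares.** Give a new east arrow in row $j$ weight $j$, and all other arrows weight $0$. Let $D''\subset D^+$ be spanned by the words containing no $\gamma_r$.

Make each square relation active. Its lead is "north, then east". The leads are precisely the paths consisting of a new north arrow followed by a new east arrow. Hence runs have at most two letters. By Lemma 2, $D''$ has homology only in degree zero, and the lead-free paths form a basis of $B=H_0(D'')$.

Let $D'$ be obtained from $B$ by freely adjoining the $\gamma_r$, with the same differentials. Filtering by the number of letters $\gamma_r$ shows that $D^+\to D'$ is a quasi-isomorphism. A basis of $D'$ consists of the lead-free words in the arrows and the $\gamma_r$. The middle vertex of a lead is new, so a word is lead-free exactly when its $O$-excursions are.

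**Step 4: the critical letters.** The only letter entering a new vertex of a left side is the preceding arrow of that side. The only letter leaving a new vertex of a top side is the next arrow of that side. So the $O$-excursions containing $\gamma_r$ are the words
$$\gamma_r^{j,i}\qquad(0\le j<b,\ 1\le i\le a)$$
that go north from $(0,j)$ to $(0,b-1)$, traverse $\gamma_r$, and go east from $(1,b)$ to $(i,b)$.

Let the *hook* $\eta_w^{j,i}$ be the path in sheet $w$ going east from $(0,j)$ to $(i,j)$ and then north to $(i,b)$. It is lead-free. Applying $i(b-j)-1$ square relations in each sheet gives
$$d\gamma_r^{j,i}=(-1)^{i(b-j)-1}\sum_{w\text{ in }r}\eta_w^{j,i}\quad\text{in }D'. \tag{1}$$
In particular $d\gamma_r^{0,a}=\pm r$.

For $(j,i)\ne(0,a)$, call $\gamma_r^{j,i}$ and $\eta_{z_r}^{j,i}$ *bad*. The bad hooks are $O$-excursions, because $z_r$ is a single letter. They are pairwise distinct, because their endpoints, at least one of which is new, determine $r$, $j$ and $i$.

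Now let $w\neq z_r$ and $(j,i)\ne(0,a)$. The first $O$-excursion of $\eta_w^{j,i}$ visits a private vertex of sheet $w$, namely $(1,j)_w$ if $j>0$ and $(i,1)_w$ if $j=0$. Its remaining excursions are subdivided generators. So none of its excursions is bad.

Filter $D'$ by giving weight $1$ to the bad excursions and to the $\gamma_r^{0,a}$, and weight $0$ to all other excursions. By (1), the associated graded differential sends each bad $\gamma_r^{j,i}$ to $\pm\eta_{z_r}^{j,i}$ and kills all other excursions. By the Künneth formula, the words without bad excursions form a basis of its homology.

Let $Y$ be the set of lead-free degree-zero $O$-excursions that are neither bad nor subdivided generators. Multiply all lengths in $\mathcal P$ by $L$. Sending generators to their subdivisions and $\rho_r$ to $\pm\gamma_r^{0,a}$ defines a chain map
$$\mathrm{Sh}(\mathcal P)[Y]\longrightarrow D'.$$
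Give $\rho_r$ weight $1$ and the other letters of the source weight $0$. The map is then a quasi-isomorphism on associated graded complexes, hence a quasi-isomorphism. Lemma 1 gives property (3).

Finally, consider a path between old vertices that visits a new vertex. It enters the new vertices by a north arrow and leaves them by an east arrow, so it contains a lead. Thus no element of $Y$ has both endpoints in $O$. This gives property (2). ∎

## 4. Completion to a graph of diameter two

Let $\Gamma$ be a triangle-free graph on a set $V$ with $|V|\ge2$. Let $M$ be a symmetric set of ordered pairs at distance two, and put $D_0=D(\Gamma,M)$.

Let $C$ consist of all singletons $\{x\}\subset V$ and all two-element sets $\{x,y\}\subseteq V$ with $(x,y)\notin M$. Define a graph $G$ on $V\sqcup C$ as follows:

- $V$ induces $\Gamma$;
- $C$ is a clique;
- $x\in V$ is adjacent to $c\in C$ exactly when $x\in c$.

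Then $G$ has diameter two. A pair in $M$ has no common neighbour in $C$, so $D_0$ is a subcomplex of $D(G)$, closed under multiplication.

**Proposition 5.** The map $H_*(D_0)\to H_*(D(G))$ is additively split injective, and $\Delta_{D(G)}=(1+t)\Delta_{D_0}$.

*Proof.* **Step 1: differential forms.** Let $F$ be obtained from $D_0$ by adjoining a letter $g'$ for each letter $g$. It has the same endpoints and degree as $g$, and length $\ell(g)+1$. Define $\delta:D_0\to F$ by
$$\delta e_v=0,\qquad \delta g=g',\qquad \delta(ab)=\delta(a)b+(-1)^{\ell(a)}a\,\delta(b),$$
and set $dg'=\delta(dg)$. Then $\delta$ is a chain map.

As for noncommutative differential forms [CQ], the chain map
$$\bigoplus_{n\ge0}D_0\otimes\bar D_0^{\otimes n}\longrightarrow F,\qquad a_0\otimes\dots\otimes a_n\mapsto a_0\,\delta a_1\cdots\delta a_n,$$
is an isomorphism. Here the tensor products are over $\mathbb Z^V$. Indeed, cutting a word of $F$ immediately before each primed letter gives a bijection of bases. With respect to this bijection the map is unitriangular, since the other terms have their primes further to the right.

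Therefore $D_0$ is a direct summand of $F$, and $P_F=P_{D_0}\sum_n t^n(P_{D_0}-I)^n$. Hence
$$P_F^{-1}=(1+t)P_{D_0}^{-1}-tI,\qquad \Delta_F=(1+t)\Delta_{D_0}. \tag{2}$$

**Step 2: a map $F\to D(G)$.** Write $\sim$ for adjacency in $G$. Extend the inclusion of $D_0$ multiplicatively by
$$[u,v]'\mapsto[u,\{u,v\},v]\quad\text{for } u\sim v,$$
$$[x,y]'\mapsto\theta_{xy}=\sum_{z\sim x,\ z\not\sim y}[x,z,y]-\sum_{z\not\sim x,\ z\sim y}[x,z,y]\quad\text{for }(x,y)\in M,$$
where $z$ ranges over the vertices of $G$.

We check that this is a chain map. Summing over walks $x\sim a\sim b\sim y$, we have
$$d\theta_{xy}=\sum_{a\not\sim y}[x,a,b,y]-\sum_{b\not\sim x}[x,a,b,y]=\sum_{b\sim x}[x,a,b,y]-\sum_{a\sim y}[x,a,b,y].$$
All common neighbours of $x$ and $y$ lie in $V$. Since $\Gamma$ is triangle-free, the only common neighbour of adjacent $u,v\in V$ is $\{u,v\}$. So $d\theta_{xy}$ is the image of
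$$\sum_v\bigl([x,v]'[v,y]-[x,v][v,y]'\bigr)=d[x,y]'.$$

**Step 3: leads in $D(G)$.** Give the arrows of $G$ the following weights:

- arrows of $\Gamma$ have weight $0$;
- $[x,\{x\}]$ and $[\{x\},x]$ have weight $2$;
- $[\{x,y\},\{y\}]$, for $x\ne y$, has weight $3$;
- all other arrows have weight $1$.

Give the letters $[x,y]$ with $(x,y)\in M$ weight $1$, so that their relations are passive. Make all other relations active. The table lists the remaining pairs at distance two, with $x,y\in V$ and $c\in C$.

| Pair | Lead | Its weight | Weights of other terms |
|---|---|---|---|
| $(x,y)\notin M$ | $[x,\{x,y\},y]$ | $2$ | $0$ |
| $(x,\{y\})$ with $x\ne y$, $(x,y)\notin M$ | $[x,\{x,y\},\{y\}]$ | $4$ | $\le3$ |
| any other $(x,c)$ with $x\notin c$ | $[x,\{x\},c]$ | $3$ | $\le2$ |
| $(c,y)$ with $y\notin c$ | $[c,\{y\},y]$ | $3$ | $\le2$ |

Suppose an arrow is the second arrow of one lead and the first arrow of another. Second arrows start in $C$. First arrows starting in $C$ have the form $[c,\{y\}]$ with $y\notin c$. Such an arrow can be a second arrow only in the third row, where it equals $[\{x\},\{y\}]$ with $(x,y)\in M$. Thus the only runs with more than two letters are
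$$[x,\{x\},\{y\},y],\qquad(x,y)\in M.$$

By Lemma 2, the homology of this run is generated by $[x,\{x\},y]-[x,\{y\},y]$, which has weight $5$. This is exactly the heaviest part of $\theta_{xy}$. Indeed, the other terms of $\theta_{xy}$ have weight $4$ if $z\in C$, and weight at most $2$ if $z\in V$.

**Step 4: comparison.** No lead has its middle vertex in $V$, so every run lies within one $V$-excursion. By Lemma 2, the homology of the associated graded complex of $D(G)$ has a basis consisting of the vertex idempotents and the products, with junctions in $V$, of the following pieces:

1. the letters of $D_0$;
2. the paths $[u,\{u,v\},v]$, for adjacent $u,v\in V$;
3. the heaviest parts of the $\theta_{xy}$;
4. all other lead-free $V$-excursions of degree zero.

Let $Y$ be the set of pieces of the fourth kind. Step 2 and multiplication give a chain map $F[Y]\to D(G)$.

Give $[u,v]'$ weight $2$ for adjacent $u,v$, and give $[x,y]'$ weight $5$ for $(x,y)\in M$. Let the other symbols keep their weights from $D(G)$. The differential of $F[Y]$ then strictly lowers weight, and the associated graded map sends the basis of $F[Y]$ bijectively to the homology basis above. So $F[Y]\to D(G)$ is a quasi-isomorphism. The proposition follows from Step 1 and Lemma 1. ∎

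**Proof of Theorem D.** Take $(Q,W)$ from Proposition 4. Let $\Gamma$ be the underlying graph of $Q$, and let $M$ consist of the pairs in $W$ and their reverses.

Since $L\ge5$, the level function shows three things: $Q$ has no opposite arrows, $\Gamma$ is triangle-free, and each $(x,y)\in W$ is at distance two in $\Gamma$ with $(y,x)\notin W$. It also shows that every common neighbour $v$ of such a pair satisfies $x\to v\to y$.

Hence $D_0=D(\Gamma,M)$ is the free product over $\mathbb Z^V$ of $D^+$ and its reversed copy $D^-$. As a complex, it is the direct sum of $\mathbb Z^V$ and the alternating tensor products of $\bar D^+$ and $\bar D^-$. In particular $D^+$ is a direct summand.

The products beginning with $\bar D^\pm$ contribute $(I-P_{D^\pm}^{-1})P_{D_0}$ to $P_{D_0}$. Therefore
$$P_{D_0}^{-1}=P_{D^+}^{-1}+P_{D^-}^{-1}-I.$$
Reversing words gives $P_{D^-}=P_{D^+}^{\mathsf T}$, so $\Delta_{D_0}=\Delta_{D^+}+\Delta_{D^+}^{\mathsf T}$. Now apply Proposition 5, Proposition 4 and Lemma 3. ∎

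## 5. A presentation that runs a Turing machine

We use a homogeneous, linear version of Post's simulation of machines by rewriting [Po].

A *printing machine* is a deterministic Turing machine that runs forever, starting at cell $0$ of a blank two-way infinite tape. It has a distinguished tape symbol $\mathtt 1$ and a distinguished *print state*. If it is in the print state at time $n$, let $c_n$ be the number of symbols $\mathtt 1$ on the tape, and say that it *prints* $c_n$. Otherwise put $c_n=1$. Every recursively enumerable subset of $\mathbb Z_{\ge0}$ is the set of numbers printed by such a machine.

**Proposition 6.** From a printing machine one can compute a presentation $\mathcal P$ with two vertices $\mathsf i\neq\mathsf f$ such that
$$A(\mathcal P)_{\mathsf{if}}=\bigoplus_{n\ge0}\mathbb Z/c_n,$$
with the $n$-th summand in length $n+5$. Over any field $k$,
$$\Delta_{\mathcal P}=-(1+s)\,\zeta_k(t)\,E_{\mathsf{if}},\qquad \zeta_k(t)=\sum_{n:\ c_n=0\text{ in }k}t^{n+5},$$
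where $E_{\mathsf{if}}$ is a matrix unit.

*Proof.* **Encoding.** The *content* of a cell is its tape symbol, together with the state if the machine is scanning that cell. Let $\Sigma$ be the set of ordered pairs of contents, and let $\mathtt b$ be the pair of unscanned blanks. Let $w_n\in\Sigma^{n+1}$ record cells $-n,\dots,n+1$ at time $n$.

Four consecutive cells determine the next contents of the middle two. So there is a function $f:\Sigma^2\to\Sigma$ such that $w_n=a_0\cdots a_n$ implies
$$w_{n+1}=f(\mathtt b,a_0)f(a_0,a_1)\cdots f(a_n,\mathtt b).$$

For $w\in\Sigma^*$, let $\pi(w)$ count the cells carrying the print state, and let $\nu(w)$ count those carrying $\mathtt 1$. Put $\mathbf v(w)=(1,\pi,\nu,\pi\nu)^{\mathsf T}$. Since $\pi$ and $\nu$ are additive, there are integer matrices $\mu(a)$ with $\mathbf v(aw)=\mu(a)\mathbf v(w)$. With $\kappa=(1,-1,0,1)$ we have $c_n=\kappa\mathbf v(w_n)$.

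**The presentation.** The vertices are $\mathsf i,1,2,3,4,\mathsf f$. For each $a\in\Sigma$ there is a loop $a$ at $1$ and a loop $\tilde a$ at $2$. There is a loop $\square$ at $3$ and a loop $\circ$ at $4$. The other generators are
$$\triangleright:\mathsf i\to1,\qquad \triangleleft:2\to3,\qquad \#:3\to\mathsf f,\qquad \omega:4\to\mathsf f,$$
and the *heads*
$$q_a\ (a\in\Sigma),\ m:1\to2,\qquad g_1,\dots,g_4:1\to4,\qquad h:\mathsf i\to4.$$
The letters $h$ and $\omega$ have length two, and all others have length one.

Each of the following length-preserving rules gives the relation "left side minus right side":
$$\begin{aligned}
q_x\tilde y&\to f(x,y)\,q_y, & q_x\triangleleft\square&\to m\,\tilde{\mathtt b}\,\triangleleft,\\
a\,m&\to m\,\tilde a, & \triangleright m&\to\triangleright q_{\mathtt b},\\
q_x\triangleleft\#&\to g_1\omega, & a\,g_i&\to\textstyle\sum_j\mu(a)_{ji}\,g_j\circ,\\
\triangleright g_i&\to\kappa_i h, & h\,\omega&\to0 .
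\end{aligned}$$
There is one more relation, the path $\triangleright w_0q_{\mathtt b}\triangleleft$. Denote its degree-one letter by $\rho$.

**The homology.** The heads and the degree-one letters all leave the set $\{\mathsf i,1\}$, and no letter enters this set from outside. So a word contains at most one of them, and $\mathrm{Sh}(\mathcal P)$ lies in degrees $0$ and $1$. By inspection, a path contains at most one occurrence of a left side of a rule.

Each rule lowers the following triple lexicographically:

1. the number of letters $\square$;
2. the type of the head, in the order $m>q>g>h$;
3. the number of letters to the right of the head if its type is $q$, and to the left otherwise.

The degree-one words not containing $\rho$ correspond bijectively to the reducible paths. The differential of such a word is that path minus a combination of smaller paths. These words and their differentials therefore span an acyclic subcomplex.

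In the quotient, degree $0$ is free on the irreducible paths, and degree $1$ is free on the words $\rho\,\square^n$ and $\rho\,\square^n\#$. The differential is computed by applying rules as long as possible. The first four rules give
$$\triangleright w_nq_{\mathtt b}\triangleleft\square\ \Rightarrow\ \triangleright q_{\mathtt b}\tilde w_n\tilde{\mathtt b}\triangleleft\ \Rightarrow\ \triangleright w_{n+1}q_{\mathtt b}\triangleleft.$$
The next three give $\triangleright w_nq_{\mathtt b}\triangleleft\#\Rightarrow \kappa\mathbf v(w_n)\,h\circ^{n+1}\omega$. Hence, in the quotient,
$$d(\rho\,\square^n)=\triangleright w_nq_{\mathtt b}\triangleleft,\qquad d(\rho\,\square^n\#)=c_n\,h\circ^{n+1}\omega .$$

The paths on the right are irreducible and pairwise distinct. The paths $h\circ^{n+1}\omega$, of length $n+5$, are the only irreducible paths from $\mathsf i$ to $\mathsf f$. This gives $A(\mathcal P)_{\mathsf{if}}$. It also shows that the Poincaré matrix $P$ of $\mathrm{Sh}(\mathcal P)$ satisfies
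$$P(s,t)-P(-1,t)=(1+s)\zeta_k(t)E_{\mathsf{if}}.$$

Since $\mathsf i$ is a source and $\mathsf f$ is a sink, $PE_{\mathsf{if}}=E_{\mathsf{if}}=E_{\mathsf{if}}P$. Multiplying by $-P(s,t)^{-1}$ on the left and $P(-1,t)^{-1}$ on the right gives the formula for $\Delta_{\mathcal P}$. ∎

## 6. Proofs of Theorems A and B

Apply Theorem D to the presentation of Proposition 6, and put $J=E_{\mathsf{if}}+E_{\mathsf{fi}}$. We obtain a graph $G$ of diameter two with
$$P_G(s,t)^{-1}=Z_G(-t)-(1+s)(1+t)\,\zeta_k(t^L)\,J. \tag{3}$$
The graph is diagonal over $k$ exactly when $P_G$ is independent of $s$. Thus
$$G\text{ is diagonal over }k\iff\text{no printed number is zero in }k. \tag{4}$$

**Proof of Theorem A.** Take a printing machine that simulates $T$, prints $0$ if $T$ halts, and otherwise prints nothing. By (4), its graph has the required properties.

Conversely, each group $\mathrm{MH}_{n,\ell}(G;\mathbb Z)$ is computable, and so is its analogue over each prime field. Non-diagonality is therefore recursively enumerable. This gives $\Pi_1^0$-completeness. ∎

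**Proof of Theorem B.** (1) For a fixed graph, searching over $(p,n,\ell)$ enumerates the primes at which it is not diagonal. For the converse, apply (4) to a machine that prints exactly the elements of $\Pi$.

(2) Take a machine that prints every positive integer infinitely often. By Theorem D(1), $\mathbb Z/c_n$ is a direct summand of $\mathrm{MH}^{\ell,\ell}(G;\mathbb Z)$ for $\ell=L(n+5)$. By the universal coefficient theorem, it is a direct summand of $\mathrm{MH}_{\ell-1,\ell}(G;\mathbb Z)$. So every finite cyclic group is a summand in infinitely many different lengths.

(3) Take $k=\mathbb Q$ and a machine that prints $0$ at an infinite set of times with unbounded gaps. The series $\zeta_{\mathbb Q}$ is not a polynomial and has arbitrarily long runs of zero coefficients, so it is not rational. Fatou's theorem [Fa] says that a power series with bounded integer coefficients is either rational or transcendental. Hence $\varepsilon=(1+t)\zeta_{\mathbb Q}(t^L)$ is transcendental.

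By (3) at $s=0$, the series in the statement is $\Phi(\varepsilon)$, where
$$\Phi(z)=\mathbf 1^{\mathsf T}\bigl(Z_G(-t)-zJ\bigr)^{-1}\mathbf 1\in\mathbb Q(t)(z).$$
The derivative $\Phi'(0)=\mathbf 1^{\mathsf T}Z_G(-t)^{-1}JZ_G(-t)^{-1}\mathbf 1$ has constant term $2$. So $\Phi$ is not constant, and $\varepsilon$ is algebraic over $\mathbb Q(t,\Phi(\varepsilon))$. Therefore $\Phi(\varepsilon)$ is transcendental. ∎

## 7. Path homology

Let $\mathbb K$ be $\mathbb Z$ or a field. The path chain module $\Omega_m(X)$ consists of the $\mathbb K$-combinations of directed walks $(v_0,\dots,v_m)$ satisfying the following condition. For each $0<i<m$, and each choice of the $v_j$ with $j\ne i$ such that $\operatorname{dist}(v_{i-1},v_{i+1})=2$, the coefficients sum to zero over $v_i$. The differential is the alternating sum of vertex deletions, with tuples having equal consecutive entries set to zero. Its homology is $\mathrm{PH}_*(X)$.

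As a module, $\Omega(X)$ is the direct sum of its components $\Omega(X)_{uv}$ with fixed endpoints. Such a component is unchanged on passing to an induced subdigraph containing all walks from $u$ to $v$.

We use homotopy invariance [GLMY, Theorem 3.3]. A digraph map sends each arrow to an arrow or to a vertex. Two digraph maps $f,g$ induce the same map on path homology if, for every vertex $v$, either $f(v)=g(v)$ or $f(v)\to g(v)$.

**Proposition 7.** From a printing machine one can compute a digraph $X$ and an integer $L$ such that $\widetilde{\mathrm{PH}}_m(X;\mathbb K)\ne0$ exactly when $m=L(n+5)+4$ for some $n$ with $c_n=0$ in $\mathbb K$.

*Proof.* **Step 1: marked cycles.** Let $(Q,W)$ be given by Propositions 6 and 4. Form $Q^*$ by adding four vertices and the arrows
$$\sigma\to\sigma'\to\mathsf i,\qquad \mathsf f\to\tau'\to\tau.$$
The level function extends to $Q^*$.

Let $\Psi_m$ be the module of $\mathbb K$-valued functions on walks $(x_0,\dots,x_m)$ from $\sigma$ to $\tau$ whose sum over $x_i$ vanishes whenever $(x_{i-1},x_{i+1})\in W$. Then
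$$\Psi_m=\operatorname{Hom}\bigl(H_0(D^+)_{\mathsf{if},m-4},\mathbb K\bigr).$$
This is $\operatorname{Hom}(\mathbb Z/c_n,\mathbb K)$ if $m=L(n+5)+4$, and zero for all other $m$.

**Step 2: neutralizing unmarked pairs.** The following device is modelled on Davis's reflection trick and on secret sharing.

Let $\Lambda$ be the family of all sets of unmarked ordered pairs of vertices of $Q^*$. For $\lambda\in\Lambda$, obtain ${}^x\lambda$ by deleting the pairs with first entry $x$, and $\lambda^y$ by deleting the pairs with second entry $y$.

Define a digraph $\Theta$. Its vertices are $\sigma$, $\tau$ and all quadruples $(x,\alpha,\lambda,\beta)$, where $x\ne\sigma,\tau$ is a vertex of $Q^*$ and $\alpha,\lambda,\beta\in\Lambda$. Its arrows are
$$(x,\alpha,\lambda,\beta)\to(y,\alpha',\lambda',\beta')\quad\text{if }x\to y,\ \ \alpha'=\lambda^y,\ \ \beta={}^x\lambda',$$
together with all arrows $\sigma\to(\sigma',\emptyset,\lambda,\beta)$ and $(\tau',\alpha,\lambda,\emptyset)\to\tau$. By the level function, the endpoints of every two-step walk in $\Theta$ are at distance two.

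A walk of length $m$ from $\sigma$ to $\tau$ in $\Theta$ amounts to a walk $\mathbf x$ from $\sigma$ to $\tau$ in $Q^*$ together with arbitrary $\lambda_1,\dots,\lambda_{m-1}\in\Lambda$. With $\lambda_0=\lambda_m=\emptyset$, its interior vertices are
$$v_i=\bigl(x_i,\ \lambda_{i-1}^{x_i},\ \lambda_i,\ {}^{x_i}\lambda_{i+1}\bigr).$$
The vertices other than $v_i$ record exactly the following data: all $x_j$ and $\lambda_j$ with $j\ne i$; the set ${}^{x_{i-1}}\lambda_i$ if $i>1$; and the set $\lambda_i^{x_{i+1}}$ if $i<m-1$. Fix these data.

- If $(x_{i-1},x_{i+1})$ is marked, then $1<i<m-1$, and the union of the two recorded sets is $\lambda_i$. So varying $v_i$ means varying $x_i$ alone.
- If the pair is unmarked, adding it to $\lambda_i$ or removing it from $\lambda_i$ changes only $v_i$. This is an involution that reverses the parity of $|\lambda_i|$.

Consequently, each $\psi\in\Psi_m$ gives an element of $\Omega_m(\Theta)_{\sigma\tau}$ with coefficients $(-1)^{\sum|\lambda_i|}\psi(\mathbf x)$. Conversely, fixing all the $\lambda_i$ in an element of $\Omega_m(\Theta)_{\sigma\tau}$ gives an element of $\Psi_m$. Hence
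$$\Omega_m(\Theta)_{\sigma\tau}\ne0\iff\Psi_m\ne0. \tag{5}$$

**Step 3: coning off the other components.** We use a mapping cone of digraphs; compare [GJMY]. Let $X_0$ be an induced subdigraph of $X_1$. Form $\mathrm{Cone}(X_1,X_0)$ from $X_1$, a disjoint copy $X_0'$ of $X_0$ and a vertex $*$, by adding the arrows $x'\to x$ and $x'\to *$ for $x\in X_0$.

Consider the induced subdigraphs $S=X_1\cup X_0'$ and $N=X_0'\cup\{*\}$. Sorting walks by their last vertex gives
$$\Omega(\mathrm{Cone})=\Omega(S)+\Omega(N),\qquad \Omega(S)\cap\Omega(N)=\Omega(X_0').$$
By homotopy invariance, the retractions $S\to X_1$ and $N\to *$ induce isomorphisms on homology. We obtain quasi-isomorphisms
$$\Omega(\mathrm{Cone})/\Omega(*)\to\Omega(\mathrm{Cone})/\Omega(N)\cong\Omega(S)/\Omega(X_0')\to\Omega(X_1)/\Omega(X_0), \tag{6}$$
which are natural for inclusions of pairs.

Now put
$$C_1=\mathrm{Cone}(\Theta-\sigma,\ \Theta-\sigma-\tau),\qquad C_2=\mathrm{Cone}(\Theta,\ \Theta-\tau).$$
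Then $C_1$ is an induced subdigraph of $C_2$. Let $X=\mathrm{Cone}(C_2,C_1)$. By (6) and its naturality, $\widetilde{\mathrm{PH}}_*(X)$ is the homology of the algebraic mapping cone of
$$\Omega(\Theta-\sigma)/\Omega(\Theta-\sigma-\tau)\longrightarrow\Omega(\Theta)/\Omega(\Theta-\tau).$$

Since $\sigma$ is a source and $\tau$ is a sink, this map is the inclusion
$$\bigoplus_{u\ne\sigma}\Omega(\Theta)_{u\tau}\subseteq\bigoplus_u\Omega(\Theta)_{u\tau}.$$
Its cokernel $\Omega(\Theta)_{\sigma\tau}$ lies in degrees congruent to $4$ modulo $L$, so it has zero differential. Therefore $\widetilde{\mathrm{PH}}_m(X)\cong\Omega_m(\Theta)_{\sigma\tau}$. Step 1 and (5) finish the proof. ∎

**Proof of Theorem C.** Apply Proposition 7 to the machine used for Theorem A. The resulting digraph has trivial reduced path homology exactly when $T$ does not halt. Nonvanishing is recursively enumerable, because path homology over $\mathbb Z$ or a prime field is computable in each degree. ∎
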